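\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{question*}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Bext}{Bext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}

\begin{document}

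\title{Higher balanced extensions and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balanced extension groups $\Bext^n(G,T)$, for $G$ torsion-free and $T$ torsion, are the basic homological invariants in the theory of Butler groups of infinite rank. Under the continuum hypothesis they vanish for all $n\geq 3$. We show that in no degree is their vanishing a theorem of $\mathsf{ZFC}$, and we locate the threshold: for $n\geq 2$, they vanish for all $G$ of rank at most $\aleph_\omega$ if and only if $2^{\aleph_0}<\aleph_n$. We show also that Rangaswamy's homological characterization of $B_2$-groups can fail, even when all degrees are taken into account, and that for countable $T$, Martin's Axiom restores vanishing above degree three however large the continuum may be.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

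Let $G$ be a torsion-free abelian group and $T$ a torsion abelian group; these letters will keep these meanings throughout. Choose a resolution
$$\cdots\to C_2\to C_1\to C_0\to G\to 0$$
in which each $C_n$ is \emph{completely decomposable}, i.e., a direct sum of subgroups of $\Q$, and which is \emph{balanced}, i.e., remains exact under $\Hom(R,-)$ for every $R\leq\Q$. The $n^{\mathrm{th}}$ cohomology group of $\Hom(C_\bullet,T)$ is independent of this choice, and is denoted $\Bext^n(G,T)$.

Interest in these groups stems from a theorem of Bican and Salce \cite{BS83}: a group $G$ of finite rank is a \emph{Butler group}, that is, a pure subgroup of a completely decomposable group of finite rank, if and only if $\Bext^1(G,T)=0$ for all $T$. In infinite rank this suggests two definitions. One calls $G$ a \emph{$B_1$-group} if $\Bext^1(G,T)=0$ for all $T$, and a \emph{$B_2$-group} if it is the union of a continuous chain of pure subgroups, beginning with $0$, in which each successor is the sum of its predecessor and a Butler group of finite rank. Every $B_2$-group is a $B_1$-group \cite{BS83}. Efforts to prove the converse \cite{AH87,DR88,DHR90} soon led to the higher functors, for $\Bext^n(G,T)$ vanishes for all $T$ exactly when the $(n-1)^{\mathrm{st}}$ syzygy of the above resolution is a $B_1$-group. See \cite[Chapter 14]{Fuc15} for a general account.

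The behavior of $\Bext^2$ was worked out in the early 1990s. Dugas, Hill, and Rangaswamy \cite{DHR90} deduced from the continuum hypothesis ($\mathsf{CH}$) that $\Bext^2(G,T)=0$ whenever $|G|\leq\aleph_\omega$, and Dugas and Thom\'e \cite{DT91} showed that $\mathsf{CH}$ is necessary for this. The bound on $|G|$ may be dropped in the constructible universe, by Fuchs and Magidor \cite{FM93}. Granted large cardinals, it may not be dropped on the strength of $\mathsf{GCH}$ alone, by Magidor and Shelah \cite{MS94}. Two further consequences of $\mathsf{CH}$ hold in all cardinalities (see \cite{Ran94,Fuc95}):
\begin{enumerate}
\item[(i)] $\Bext^n(G,T)=0$ for all $n\geq 3$;
\item[(ii)] $G$ is a $B_2$-group if and only if $\Bext^1(G,T)=\Bext^2(G,T)=0$ for all $T$.
\end{enumerate}
The second is Rangaswamy's homological characterization of $B_2$-groups. Shelah and Str\"ungmann \cite{SS03} later showed, by Cohen forcing, that the vanishing of $\Bext^1$ alone need not suffice. To our knowledge, however, no nonzero $\Bext^n(G,T)$ with $n\geq 3$ has been exhibited in any model of set theory, and the following has remained open.

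\begin{question*}
Does $\mathsf{ZFC}$ prove that $\Bext^3(G,T)$, or at least some $\Bext^n(G,T)$, vanishes for all $G$ and $T$? Does it prove that $B_2$-groups are characterized by the vanishing of these groups?
\end{question*}

Both answers are negative. For the first, we determine the point at which each degree comes into play.

\begin{theoremA}
For every integer $n\geq 2$ the following are equivalent:
\begin{enumerate}
\item $2^{\aleph_0}<\aleph_n$;
\item $\Bext^n(G,T)=0$ for all $G$ of rank at most $\aleph_\omega$ and all $T$;
\item $\Bext^n(G,T)=0$ for all $G$ of rank $\aleph_n$ and all $T$.
\end{enumerate}
These conditions imply that $\Bext^m(G,T)=0$ for all $G$, all $T$, and all $m>n$. If $0^\#$ does not exist, then they imply this for $m=n$ as well.
\end{theoremA}

\begin{corollary*}
There exists an $n\geq 1$ such that $\Bext^n(G,T)=0$ for all $G$ and $T$ if and only if $2^{\aleph_0}<\aleph_\omega$.
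\end{corollary*}

The vanishing assertions of Theorem A follow from established methods \cite{DHR90,FM93,BF94,Fuc95}, of which we give a short functorial treatment. What is new is the nonvanishing. It rests on a translation: to each family $\A$ of sets of primes we attach a group $G_\A$ for which $\Bext^n(G_\A,T)$ is a group of higher-dimensional gaps, of just the sort arising in the set theory of derived limits. The same translation yields a strong answer to the second half of the question.

\begin{theoremB}
Add $\kappa$ Cohen reals to any model of $\mathsf{ZFC}$. In the extension there is, for each uncountable cardinal $\lambda\leq\kappa$, a torsion-free group $G_\lambda$ of rank $\lambda$ which is not a $B_2$-group, and which satisfies, for all $n\geq 1$,
$$\Bext^n(G_\lambda,T)\neq 0\text{ for some }T\quad\Longleftrightarrow\quad\lambda=\aleph_n.$$
\end{theoremB}

Thus $G_{\aleph_3}$ is a counterexample to (ii), while $G_{\aleph_\omega}$ fails to be a $B_2$-group although \emph{all} of the groups $\Bext^n(G_{\aleph_\omega},T)$ $(n\geq 1)$ are zero.

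The torsion groups witnessing nonvanishing in Theorem A are uncountable. Dugas and Rangaswamy \cite{DR88} found that restricting to countable $T$ brings independence phenomena into degree one. In higher degrees its effect is that the size of the continuum no longer decides matters.

\begin{theoremC}
\leavevmode
\begin{enumerate}
\item Assume Martin's Axiom and let $T$ be countable. Then $\Bext^n(G,T)=0$ for all $G$ and all $n\geq 4$. The same holds for $n=3$ if $|G|\leq(2^{\aleph_0})^{+\omega}$ or if $0^\#$ does not exist.
\item If $n\geq 1$ and $\aleph_n\leq 2^{\aleph_0}<2^{\aleph_1}<\dots<2^{\aleph_n}$, then $\Bext^n(G,\bigoplus_p\Z/p\Z)\neq 0$ for some $G$ of rank $\aleph_n$.
\end{enumerate}
\end{theoremC}

\noindent Martin's Axiom is compatible with $2^{\aleph_0}=\aleph_{\omega+1}$; by Easton's theorem, so is the conjunction over all $n$ of the hypotheses of item (2).

We proceed as follows. Section \ref{sect:cocycles} collects what we need about cocycles, and Section \ref{sect:translation} relates them to balanced extensions. Theorem A is proved in Sections \ref{sect:nontriviality} and \ref{sect:thmA}, and Theorems B and C in Sections \ref{sect:thmB} and \ref{sect:thmC}. We close with two questions. Throughout, $\cont$ denotes $2^{\aleph_0}$ and $\Pi$ the set of primes; our reference for set theory is \cite{Jec03}.

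\section{Cocycles on families of sets}
\label{sect:cocycles}

Several kinds of coefficients will occur below, and it is economical to treat them together.

\begin{definition}
A \emph{system} on a set $J$ is a covariant functor $D$ from the finite subsets of $J$ (including $\varnothing$), ordered by inclusion, to abelian groups. For $u\subseteq J$ and $m\geq -1$, an \emph{$m$-cochain on $u$} is an alternating function $c$ assigning to each $(m+1)$-tuple $\sigma$ of distinct elements of $u$ an element $c(\sigma)\in D_\sigma$; in subscripts, tuples stand for their underlying sets. There are no nonzero cochains of degree below $-1$. The differential is
$$dc(\sigma)=\sum_j(-1)^jc(\sigma^j),$$
where $\sigma^j$ omits the $j^{\mathrm{th}}$ entry of $\sigma$ and each term is mapped into $D_\sigma$. The cohomology of this complex is written $H^m(u;D)$, or simply $H^m(u)$. If $db=c$ then $c$ is \emph{trivial} and $b$ is a \emph{trivialization} of it.
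\end{definition}

Short exact sequences of systems induce long exact sequences in cohomology, and cohomology commutes with products of systems. For $u\subseteq v$, the restriction $c\mapsto c\res u$ commutes with $d$. If $e$ is a cochain on $u$, we write $\tilde e$ for its extension by zeros to $v$.

\begin{lemma}
\label{lem:cone}
Let $i\in u$, and suppose that $D_\sigma\to D_{\sigma\cup\{i\}}$ is an isomorphism for every nonempty finite $\sigma\subseteq u$. Then $H^m(u)=0$ for all $m\geq 1$. If the map is an isomorphism for $\sigma=\varnothing$ too, then $H^m(u)=0$ for all $m$.
\end{lemma}

\begin{proof}
Given a cocycle $c$, let $b(\tau)$ be the preimage of $c(i,\tau)$ in $D_\tau$ if $i\notin\tau$, and let $b(\tau)=0$ otherwise. Then $db$ agrees with $c$ on tuples containing $i$ by definition, and on any other tuple $\sigma$ because $dc(i,\sigma)=0$.
\end{proof}

\begin{lemma}
\label{lem:extension}
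Let $m\geq 0$.
\begin{enumerate}
\item If $u\subseteq v$ and $H^{m-1}(u)=0$ and $c$ is a trivial $m$-cocycle on $v$, then every trivialization of $c\res u$ extends to one of $c$.
\item Let $J$ be the union of a continuous increasing chain of sets $J_\alpha$ with $H^{m-1}(J_\alpha)=0$. An $m$-cocycle on $J$ which is trivial on each $J_\alpha$ is trivial.
\item Let $\ell\geq 0$, and suppose that $H^j(u)=0$ for all finite $u\subseteq J$ and all $j\geq\ell$. If $|J|<\aleph_k$ and $m\geq\ell+k$, then $H^m(J)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $db=c\res u$ and $db'=c$. The cocycle $b'\res u-b$ equals $de$ for some $e$, and $b'-d\tilde e$ is the desired extension. For (2), build a trivialization along the chain, using (1) at successors and taking unions at limits. Item (3) follows by induction on $k$, on applying (2) to the proper initial segments of an enumeration of $J$ in ordertype $|J|$.
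\end{proof}

Item (3) is a form of Goblot's theorem \cite{Gob70}. We come now to the systems of principal interest.

\begin{definition}
Let $\A=\langle a_i\mid i\in J\rangle$ be a family of subsets of $\Pi$ and let $\E=\langle E_p\mid p\in\Pi\rangle$ be a sequence of abelian groups. Put $a_\varnothing=\Pi$ and $a_\sigma=\bigcap_{i\in\sigma}a_i$ for $\sigma\neq\varnothing$. We write $H^m(\A;\E)$ for the cohomology on $J$ of the system
$$\sigma\mapsto\bigoplus_{p\in a_\sigma}E_p,$$
whose maps are the projections. In this notation a torsion group $T$ stands for the sequence of its primary components $T_p$.
\end{definition}

For $n\geq 1$, this is the finitely supported description of the group of $n$-coherent families on $\A$ modulo the trivial ones; compare \cite[\S 2]{BLH21}. We will not need that interpretation, but we will need two operations on cochains.

For $x\subseteq\Pi$, let $c[x]$ result from $c$ by replacing all coordinates outside of $x$ with $0$. This operation commutes with $d$. We say that $c$ is \emph{supported in $x$} if $c[x]=c$.

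Next, let $\delta\in J\setminus u$, and let $c$ be an $m$-cochain on $u\cup\{\delta\}$ with $m\geq 0$. Then $\iota_\delta c(\tau)=c(\delta,\tau)$ defines an $(m-1)$-cochain $\iota_\delta c$ on $u$ which is supported in $a_\delta$. Any such cochain, together with any value of $c\res u$, determines a unique $c$. Expanding $dc(\delta,\sigma)$ gives
\begin{equation}
\label{eq:slice}
\iota_\delta(dc)=(c\res u)[a_\delta]-d(\iota_\delta c).
\end{equation}

\begin{lemma}
\label{lem:ideal}
Let $m\geq 0$.
\begin{enumerate}
\item If $c$ is an $m$-cocycle, then $\{x\subseteq\Pi\mid c[x]\text{ is trivial}\}$ is a possibly improper ideal containing all finite sets.
\item If $|J|<\aleph_m$ then $H^m(\A;\E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The collection in (1) is plainly closed under subsets and finite disjoint unions. We claim that it contains every nonempty $x$ such that each $a_i$ either includes $x$ or is disjoint from it. Indeed, the cochains supported in such an $x$ form the complex of the constant system $\bigoplus_{p\in x}E_p$ on $u=\{i\mid x\subseteq a_i\}$. This complex is zero in degree $m$ if $u$ is empty, and is acyclic by Lemma \ref{lem:cone} otherwise.

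The claim applies to singletons, which proves (1). If $J$ is finite then $\Pi$ is a finite union of sets as in the claim, so all cohomology of nonnegative degree vanishes. Now (2) follows from Lemma \ref{lem:extension}(3) with $\ell=0$.
\end{proof}

\section{Balanced extensions and the groups $G_\A$}
\label{sect:translation}

Let $\mathcal{R}$ be the category of nonzero subgroups of $\Q$ and all homomorphisms between them. The additive contravariant functors from $\mathcal{R}$ to abelian groups form an abelian category, in which exactness is tested objectwise and direct sums of representable functors are projective. All $\Ext$ groups of functors are computed in this category.

For any abelian group $B$ let $\wh B$ denote the functor $\Hom(-,B)$ on $\mathcal R$. If $C=\bigoplus_iR_i$ with each $R_i\in\mathcal{R}$, then $\wh C=\bigoplus_i\wh R_i$, since a rank one subgroup of $C$ lies in a finite subsum. By Yoneda's lemma, then, $\Hom(\wh C,\wh T)=\Hom(C,T)$. A balanced resolution of $G$ by completely decomposable groups thus becomes a projective resolution of $\wh G$, and
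$$\Bext^n(G,T)\cong\Ext^n(\wh G,\wh T).$$

Call a functor \emph{thin} if it is isomorphic to a subfunctor of $\wh\Q$. A nonzero homomorphism $R\to\Q$ is an isomorphism onto its image $R'$, so the subfunctor of $\wh\Q$ which it generates is $\wh{R'}$. Hence a thin functor with generators indexed by $J$ has the form $\sum_{i\in J}\wh R_i\subseteq\wh\Q$. In particular, every thin functor has a set of at most $\cont$ generators.

\begin{lemma}
\label{lem:thin}
Let $F=\sum_{i\in J}\wh R_i\subseteq\wh\Q$. For nonempty finite $\sigma\subseteq J$ put $R_\sigma=\bigcap_{i\in\sigma}R_i$ and $D_\sigma=\Hom(R_\sigma,T)$, and put $D_\varnothing=0$. Then:
\begin{enumerate}
\item $\Ext^m(F,\wh T)\cong H^m(J;D)$ for all $m\geq 0$;
\item if $|J|<\aleph_k$, these groups vanish for all $m>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $J$ linearly. Each $R_\sigma$ is nonzero, so for (1) it suffices to see that the simplicial chain complex
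$$\cdots\to\bigoplus_{|\sigma|=2}\wh R_\sigma\to\bigoplus_{|\sigma|=1}\wh R_\sigma\to F\to 0$$
is exact. Its value at $R\in\mathcal{R}$ is the corresponding complex formed from the finite intersections and the sum of the subgroups $L_i=\Hom(R,R_i)$ of $\Hom(R,\Q)\cong\Q$. In checking exactness we may assume $J$ finite, and then localize at a prime $p$. The groups $L_i\otimes\Z_{(p)}$ are linearly ordered by inclusion, and prefixing to each tuple the index of a largest one is a contracting homotopy.

For (2), by Lemma \ref{lem:extension}(3) it suffices to show that $H^m(J;D)=0$ when $J$ is finite and nonempty and $m\geq 1$. For each prime $p$ choose an $i(p)\in J$ for which $R_{i(p)}\otimes\Z_{(p)}$ is largest. As $T$ is the direct sum of the finitely many groups $\bigoplus_{i(p)=i}T_p$, we may assume that $T$ is one of them. For the corresponding $i$ and any nonempty $\sigma$, the quotient $R_\sigma/R_{\sigma\cup\{i\}}$ is a direct sum of $q$-groups for primes $q$ with $i(q)\neq i$. These primes act invertibly on $T$, so $\Hom_\Z(-,T)$ and $\Ext^1_\Z(-,T)$ both vanish on this quotient. Thus $D_\sigma\to D_{\sigma\cup\{i\}}$ is an isomorphism, and Lemma \ref{lem:cone} applies.
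\end{proof}

\begin{definition}
For a nonempty family $\A=\langle a_i\mid i\in J\rangle$ of subsets of $\Pi$, let $R_i=\Z[1/p\mid p\in a_i]$, and let $G_\A$ be the kernel of the summation map $\bigoplus_{i\in J}R_i\to\Q$.
\end{definition}

For infinite $J$ the rank of $G_\A$ is $|J|$. Corank one subgroups of this kind are familiar from the relative balanced resolutions of Bican and Fuchs \cite{BF94}.

\begin{proposition}
\label{prop:translation}
If $T$ is reduced and $n\geq 1$, then $\Bext^n(G_\A,T)\cong H^n(\A;T)$.
\end{proposition}

\begin{proof}
In the notation of Lemma \ref{lem:thin}, the sequence $0\to\wh{G_\A}\to\bigoplus_i\wh R_i\to F\to 0$ is exact, whence
$$\Bext^n(G_\A,T)\cong\Ext^{n+1}(F,\wh T)\cong H^{n+1}(J;D).$$
For nonempty $\sigma$ we have $R_\sigma=\Z[1/p\mid p\in a_\sigma]$. If $p\in a_\sigma$, then any homomorphism $R_\sigma\to T_p$ has divisible image, and so is zero. On the other hand $\bigoplus_{p\notin a_\sigma}T_p$ is an $R_\sigma$-module. Evaluation at $1$ therefore identifies $D_\sigma$ with $\bigoplus_{p\notin a_\sigma}T_p$. We obtain a short exact sequence of systems
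$$0\to D_\sigma\to T\to\bigoplus_{p\in a_\sigma}T_p\to 0,$$
valid for $\sigma=\varnothing$ as well. The constant system in the middle is acyclic by Lemma \ref{lem:cone}, so $H^{n+1}(J;D)\cong H^n(\A;T)$.
\end{proof}

Nothing is lost in taking $T$ reduced, since $\Bext^n(G,-)$ vanishes on divisible groups for $n\geq 1$.

\section{Nontriviality on independent families}
\label{sect:nontriviality}

The hypothesis $\cont\geq\aleph_n$ does not provide long chains in $\mathcal{P}(\Pi)/\mathrm{fin}$ along which to build cocycles. It does provide large independent families, and these reproduce themselves inside each of their members, which is all that an induction on the degree requires.

\begin{definition}
The family $\A=\langle a_i\mid i\in J\rangle$ is \emph{independent on $x\subseteq\Pi$} if $(x\cap a_\sigma)\setminus\bigcup_{i\in\tau}a_i$ is infinite for all disjoint finite $\sigma,\tau\subseteq J$. It is \emph{independent} if it is independent on $\Pi$.
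\end{definition}

Observe that if $\A$ is independent on $x$ and $\delta\in J\setminus u$, then $\A\res u$ is independent on $x\cap a_\delta$.

In the proof below, an $n$-cocycle is altered at each stage of its construction by a nontrivial $(n-1)$-cocycle. This scheme comes from \cite{Ber17,VV24}; for versions over nonlinear index sets see \cite{CLH26} and \cite[\S\S 6--7]{BC25}. The device of placing each alteration in a new summand of the coefficient group is that of Casarosa and Lambie-Hanson \cite{CLH26}, and descends from Mitchell \cite{Mit73}. The alternative use of the following weak diamond principle is due to Veli\v{c}kovi\'c and Vignati \cite{VV24}.

\begin{fact}[Devlin--Shelah \cite{DS78}]
\label{fact:wd}
If $2^\mu<2^{\mu^+}$, then for each $\Phi:{}^{<\mu^+}2\to 2$ there is a $g:\mu^+\to 2$ such that $\{\delta<\mu^+\mid\Phi(f\res\delta)=g(\delta)\}$ is stationary for every $f:\mu^+\to 2$.
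\end{fact}

Write $U$ for $\bigoplus_p\Z/p\Z$, and $U^{(\mu)}$ for a direct sum of $\mu$ copies of $U$.

\begin{theorem}
\label{thm:nontrivial}
Let $n<\omega$, and let $\A$ be a family of size $\aleph_n$ which is independent on $x$.
\begin{enumerate}
\item There is a nontrivial $n$-cocycle for $\A$, supported in $x$, with coefficients in $U^{(\omega_n)}$.
\item If $2^{\aleph_k}<2^{\aleph_{k+1}}$ for all $k<n$, then there is one with coefficients in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We index $\A$ by $\omega_n$ and argue by induction on $n$.

For $n=0$, choose $p_k\in(x\cap a_k)\setminus\bigcup_{j<k}a_j$ for each $k<\omega$. Let $c(i)\in U$ have coordinate $1$ at those $p_k$ which lie in $a_i$, and $0$ elsewhere; note that $p_k\in a_i$ implies $k\leq i$. Then $c$ is a $0$-cocycle supported in $x$. A trivialization would be an element of $U$ with a nonzero coordinate at each of the distinct primes $p_k$, and there is none. Since $U$ is a summand of $U^{(\omega)}$, both items follow.

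Now let $n\geq 1$. For $\omega_{n-1}\leq\delta<\omega_n$, the family $\A\res\delta$ is of size $\aleph_{n-1}$ and is independent on $x\cap a_\delta$. By induction it carries a nontrivial $(n-1)$-cocycle $z_\delta$ supported in $x\cap a_\delta$. For $\delta<\omega_{n-1}$ let $z_\delta=0$.

To prove (1), write $U^{(\omega_n)}=\bigoplus_{\delta<\omega_n}T^\delta$ with each $T^\delta\cong U^{(\omega_{n-1})}$, and take the coefficients of $z_\delta$ in $T^\delta$. Let $T^{<\delta}=\bigoplus_{\gamma<\delta}T^\gamma$. We construct an $n$-cocycle $c$ supported in $x$ by recursion, in such a way that $c\res\delta$ has coefficients in $T^{<\delta}$. At limits we take unions. Given $c\res\delta$, Lemma \ref{lem:ideal}(2) supplies a trivialization $w$ of it with coefficients in $T^{<\delta}$, and we extend $c$ to $\delta+1$ by setting
\begin{equation}
\label{eq:twist}
\iota_\delta c=w[x\cap a_\delta]+z_\delta.
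\end{equation}
Then $d(\iota_\delta c)=(c\res\delta)[a_\delta]$, so the extension is a cocycle by (\ref{eq:slice}).

Suppose that $c=db$. Each value of $b$ involves only finitely many summands $T^\gamma$, and $\omega_n$ is regular and uncountable, so there is a $\delta\geq\omega_{n-1}$ such that $b\res\delta$ has coefficients in $T^{<\delta}$. Working on $\delta+1$, equation (\ref{eq:slice}) gives
$$\iota_\delta c=(b\res\delta)[a_\delta]-d(\iota_\delta b).$$
Apply the projection $\pi$ of the coefficients onto $T^\delta$. By (\ref{eq:twist}), the result is $z_\delta=-d(\pi\iota_\delta b)$, contrary to the choice of $z_\delta$.

To prove (2), take all $z_\delta$ with coefficients in $U$. For $\delta\leq\omega_n$ and $s\in{}^\delta 2$ we define an $n$-cocycle $c_s$ on $\delta$, supported in $x$, so that $c_t$ extends $c_s$ whenever $t$ extends $s$. Again we take unions at limits. Given $c_s$ with $\delta<\omega_n$, choose a trivialization $w_s$, and for $\varepsilon<2$ let
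$$\iota_\delta c_{s^\frown\varepsilon}=w_s[x\cap a_\delta]+\varepsilon z_\delta.$$
Let $\delta\geq\omega_{n-1}$ and let $b$ be an $(n-1)$-cochain on $\delta$. If $b$ had extensions $b^0$ and $b^1$ trivializing $c_{s^\frown 0}$ and $c_{s^\frown 1}$, respectively, then (\ref{eq:slice}) would give $z_\delta=d(\iota_\delta(b^0-b^1))$. We may therefore let $\Phi(s,b)$ be an $\varepsilon$ such that no extension of $b$ trivializes $c_{s^\frown\varepsilon}$.

A pair $(s,b)$ on $\delta$ is coded by a subset of $\delta\sqcup({}^n\delta\times U)$. As $U$ is countable, a bijection of $\omega_n\sqcup({}^n\omega_n\times U)$ with $\omega_n$ maps that set onto $\delta$ for club many $\delta$. Fact \ref{fact:wd} thus yields a $g\in{}^{\omega_n}2$ such that, for every $(n-1)$-cochain $b$ on $\omega_n$, we have $\Phi(g\res\delta,b\res\delta)=g(\delta)$ for some $\delta\geq\omega_{n-1}$. For this $\delta$, the cochain $b\res(\delta+1)$ does not trivialize $c_{g\res(\delta+1)}$. Hence $c_g$ is nontrivial.
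\end{proof}

\section{Balanced filtrations and Theorem A}
\label{sect:thmA}

For upper bounds we break $\wh G$ into thin pieces. By a \emph{filtration} of a functor we mean a continuous increasing chain of subfunctors which begins with $0$ and has the whole functor as its union. The following is the lemma of Auslander and Eklof; see \cite[Chapter XII]{EM02}. Its proof for modules applies unchanged in our functor category, the case $m>1$ reducing to $m=1$ by dimension shifting in $N$.

\begin{fact}
\label{fact:eklof}
Let $m\geq 1$. If $F$ has a filtration $\langle F_\alpha\rangle$ such that $\Ext^m(F_{\alpha+1}/F_\alpha,N)=0$ for all $\alpha$, then $\Ext^m(F,N)=0$.
\end{fact}

If $\langle B_\alpha\rangle$ is a continuous chain of pure subgroups of $G$, then $\langle\wh B_\alpha\rangle$ is also continuous, because a rank one subgroup which meets $B_\alpha$ nontrivially is contained in it. If $B_{\alpha+1}/B_\alpha$ has rank one, then $\wh B_{\alpha+1}/\wh B_\alpha$ embeds in $\Hom(-,B_{\alpha+1}/B_\alpha)$, and hence in $\wh\Q$. This proves:

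\begin{lemma}
\label{lem:filtration}
Every $\wh G$ has a filtration with thin factors. \qed
\end{lemma}

One further degree is gained by choosing the chain with care. Call a functor \emph{narrow} if it has a filtration whose factors are thin and each have fewer than $\cont$ generators. A functor which has a filtration with narrow factors is itself narrow. Consider the hypothesis
\begin{equation}
\tag{$\dagger$}
\mu^{\aleph_0}=\mu^+\text{ and }\square_\mu\text{ hold for all cardinals }\mu>\cont\text{ of countable cofinality.}
\end{equation}
By Jensen's covering theorem, $(\dagger)$ holds if $0^\#$ does not exist \cite{Jec03}.

\begin{proposition}
\label{prop:narrow}
If $|G|\leq\cont^{+\omega}$, or if $(\dagger)$ holds, then $\wh G$ is narrow.
\end{proposition}

\begin{proof}
The argument is in substance that of \cite{DHR90,FM93}. Recall that a pure subgroup $A$ of $G$ is \emph{balanced} if each coset $x+A$ contains an element which is divisible in $G$ by every positive integer $m$ with $x\in mG+A$; call such an element \emph{proper}. Say that $A$ is \emph{$\sigma$-balanced} if it is the union of an increasing sequence $\langle A_k\mid k<\omega\rangle$ of balanced subgroups. In that case $A$ is also $\sigma$-balanced in each pure subgroup of $G$ which includes it. We prove by induction on $\lambda=|G/A|$ that $\wh G/\wh A$ is narrow whenever $A$ is $\sigma$-balanced in $G$, provided that $\lambda\leq\cont^{+\omega}$ or that $(\dagger)$ holds. The case $A=0$ is the proposition.

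\smallskip
\emph{Case 1: $\lambda\leq\cont$.} Enumerating a maximal independent subset of $G/A$ in ordertype at most $\cont$, we obtain a continuous chain of pure subgroups $B_\alpha$ from $A$ to $G$, with rank one quotients and with $|B_{\alpha+1}/A|<\cont$. Each thin functor $\wh B_{\alpha+1}/\wh B_\alpha$ is a quotient of $\wh B_{\alpha+1}/\wh A$. So it is enough to show, for pure $B\geq A$, that $\wh B/\wh A$ has a set of at most $|B/A|+\aleph_0$ generators.

Fix representatives $x$ for the cosets of $A$ in $B$, and proper elements $y_{x,k}\in x+A_k$. Consider any $\varphi:R\to B$; up to isomorphism we may assume $1\in R$. Then $\varphi(1)\in x+A_k$ for some $x$ and $k$. Every integer dividing $1$ in $R$ divides $y_{x,k}$, so there is a homomorphism $\psi$ from $R$ to the pure closure of $\Z y_{x,k}$ with $\psi(1)=y_{x,k}$. As $A$ is pure, $\varphi-\psi$ maps $R$ into $A$. Hence the inclusions of these pure closures into $B$ generate $\wh B/\wh A$.

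\smallskip
\emph{Case 2: $\lambda>\cont$.} For each $k$, fix a solution $z\in G$ of every solvable congruence
$$mz\equiv y\pmod{A_k}$$
and of every solvable countable system of congruences
$$z\equiv y_j\pmod{m_jG+A_k}\qquad(j<\omega).$$
Call a subgroup $Y\leq G$ \emph{closed} if it contains the chosen solution whenever it contains the parameters $y$ or $y_j$. Every $X\subseteq G$ lies in a least closed subgroup $\cl(X)$, which has size at most $(|X|+2)^{\aleph_0}$. The union of an increasing chain of closed subgroups of uncountable cofinality is closed.

If $Y$ is closed, then $A_k+Y$ is balanced. It is pure because of the congruences of the first kind. Given $x\in G$, list as $m_j$ the integers $m$ with $x\in mG+A_k+Y$, and choose $y_j\in Y$ with $x\equiv y_j$ modulo $m_jG+A_k$. Some $z\in Y$ solves the same system as $x$, and a proper element of $x-z+A_k$ is then divisible by every $m_j$, as required.

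Call $Z$ \emph{$\sigma$-closed} if it is the union of an increasing sequence of closed subgroups $Y_k$. Then $A+Z=\bigcup_k(A_k+Y_k)$ is $\sigma$-balanced. Let $\{x_\alpha\mid\alpha<\lambda\}$ represent the cosets of $A$. It now suffices to find a continuous increasing chain $\langle Z_\alpha\mid 0<\alpha<\lambda\rangle$ of $\sigma$-closed subgroups of size less than $\lambda$ whose union contains every $x_\alpha$. For the induction hypothesis then applies to each step of the chain $A\leq A+Z_1\leq A+Z_2\leq\cdots$.

If $\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$, then $Z_\alpha=\bigcup_{\beta<\alpha}\cl\{x_\gamma\mid\gamma\leq\beta\}$ will do. This covers all $\lambda\leq\cont^{+\omega}$. Under $(\dagger)$ the only other possibility is that $\lambda=\mu^+$, where $\mu>\cont$ is the supremum of a strictly increasing sequence of cardinals $\mu_k=\mu_k^{\aleph_0}$. Fix a $\square_\mu$-sequence $\langle C_\alpha\rangle$ whose members have ordertype less than $\mu$. Define closed subgroups $Y_{\alpha,k}$ of size at most $\mu_k$ by $Y_{0,k}=\cl(\varnothing)$, $Y_{\alpha+1,k}=\cl(Y_{\alpha,k}\cup\{x_\alpha\})$, and, for limit $\alpha$,
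$$Y_{\alpha,k}=\begin{cases}\cl\big(\bigcup_{\beta\in C_\alpha}Y_{\beta,k}\big)&\text{if }|C_\alpha|\leq\mu_k,\\ \cl(\varnothing)&\text{otherwise.}\end{cases}$$
By induction on $\alpha$, the groups $Y_{\alpha,k}$ increase with $k$, and for each $\beta<\alpha$ we have $Y_{\beta,k}\subseteq Y_{\alpha,k}$ for all large $k$. Put $Z_\alpha=\bigcup\{Y_{\beta,k}\mid\beta<\alpha,\ k<\omega\}$. Only its $\sigma$-closedness needs checking. If $\cf(\alpha)\leq\omega$, then $Z_\alpha$ is the union of a countable directed family of closed subgroups. If $\cf(\alpha)>\omega$ and $|C_\alpha|\leq\mu_k$, then by the coherence of the square sequence, the groups $Y_{\beta,k}$ increase as $\beta$ runs through the limit points of $C_\alpha$. Their union is closed, and therefore equals $Y_{\alpha,k}$. Hence $Z_\alpha=\bigcup_kY_{\alpha,k}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (1). Every thin functor then has fewer than $\aleph_n$ generators. By Lemmas \ref{lem:thin} and \ref{lem:filtration} and Fact \ref{fact:eklof}, $\Bext^m(G,T)=0$ for all $m>n$. If $G$ has rank at most $\aleph_\omega=\cont^{+\omega}$, or if $0^\#$ does not exist, then by Proposition \ref{prop:narrow} the thin factors may be taken to have fewer than $\aleph_{n-1}$ generators. The same reasoning then gives $\Bext^n(G,T)=0$. This proves (2) and the theorem's last two assertions.

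Clearly (2) implies (3). Finally, suppose that $\cont\geq\aleph_n$. By the theorem of Fichtenholz and Kantorovich there is an independent family of $\cont$ subsets of $\Pi$; let $\A$ be a subfamily of size $\aleph_n$. The group $G_\A$ has rank $\aleph_n$, and
$$\Bext^n\big(G_\A,U^{(\omega_n)}\big)\cong H^n\big(\A;U^{(\omega_n)}\big)\neq 0$$
by Proposition \ref{prop:translation} and Theorem \ref{thm:nontrivial}(1). So (3) fails.
\end{proof}

The last paragraph applies equally to $n=1$, and the introduction's corollary follows.

\section{Theorem B}
\label{sect:thmB}

Let $\Gamma$ be generic over $V$ for the poset of finite partial functions from $\kappa\times\Pi$ to $2$. For $i<\kappa$ let $a_i=\{p\mid(\bigcup\Gamma)(i,p)=1\}$, and let $\A=\langle a_i\mid i<\kappa\rangle$. This family is independent, by genericity.

That Cohen reals can trivialize coherent families is known from \cite{Kam93,BHLH23}. For the generic family $\A$ itself there is a short argument by symmetry: the complement of a Cohen real is a Cohen real generating the same extension. The outcome, cohomology concentrated in one degree, resembles that obtained for systems of polynomial rings by Lambie-Hanson and Momblona Rodr\'iguez \cite[Theorem B]{LHM26}.

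\begin{lemma}
\label{lem:cohen}
Let $k\geq -1$, and let $J\in V$ be a subset of $\kappa$ with $|J|\geq\aleph_{k+1}$. Then in $V[\Gamma]$ we have $H^k(\A\res J;\E)=0$ for every sequence $\E$ of abelian groups.
\end{lemma}

\begin{proof}
We work in $V[\Gamma]$, by induction on $k$. If $J\in V$ is infinite then $\bigcup_{i\in J}a_i=\Pi$ by genericity, and this is the case $k=-1$.

Let $k\geq 0$. Embed each $E_p$ in a divisible group $E'_p$. By induction $H^{k-1}(\A\res J;\E'/\E)=0$, so $H^k(\A\res J;\E)$ embeds in $H^k(\A\res J;\E')$. We may thus assume that each $E_p$ is divisible. Fix a $k$-cocycle $c$ on $J$.

We claim that $c\res u$ is trivial for each infinite $u\subseteq J$ in $V$ with $|u|<|J|$. Choose divisible subgroups $E^0_p\leq E_p$, of size at most $|u|$, such that $c\res u$ has coefficients in $\E^0$. Replacing $\E$ by an isomorphic copy, we may suppose that the underlying set of each $E^0_p$ is a subset of $|u|$. The triple $(\A\res u,\E^0,c\res u)$ is then coded by a subset of a ground model set of size $|u|$. By the countable chain condition it belongs to $W=V[\Gamma\res(X\times\Pi)]$ for some $X\in V$ with $u\subseteq X\subseteq\kappa$ and $|X|=|u|$. Write $V[\Gamma]=W[\Gamma']$, where $\Gamma'$ is the remaining part of the generic filter, and fix $\delta\in J\setminus X$.

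Let $\mathcal{I}$ be the set, computed in $V[\Gamma]$, of those $x\subseteq\Pi$ for which $(c\res u)[x]$ has a trivialization with coefficients in $\E^0$. It is defined from parameters in $W$, and by Lemma \ref{lem:ideal} it is an ideal containing the finite sets. Applied on $u\cup\{\delta\}$, equation (\ref{eq:slice}) gives $(c\res u)[a_\delta]=d(\iota_\delta c)$. Composing with retractions $E_p\to E^0_p$, which exist by divisibility, we find that $a_\delta\in\mathcal{I}$.

Let $q\in\Gamma'$ force this statement over $W$, and let $s$ be the finite set of primes $p$ with $(\delta,p)\in\mathrm{dom}(q)$. Consider the automorphism of the poset which interchanges the values $0$ and $1$ at the coordinates $(\delta,p)$ with $p\notin s$. It carries $\Gamma'$ to a $W$-generic filter $\Gamma''$ with $q\in\Gamma''$ and $W[\Gamma'']=V[\Gamma]$. So the $\delta^{\mathrm{th}}$ set determined by $\Gamma''$ belongs to the same ideal $\mathcal{I}$. That set includes $\Pi\setminus(a_\delta\cup s)$. Hence $\Pi\in\mathcal{I}$, which proves the claim.

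Now choose in $V$ a continuous increasing chain of sets $J_\alpha$ with union $J$ and with $\aleph_k\leq|J_\alpha|<|J|$. The cocycle $c$ is trivial on each $J_\alpha$ by the claim, and $H^{k-1}(\A\res J_\alpha;\E)=0$ by induction. By Lemma \ref{lem:extension}(2), $c$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $G_\lambda=G_{\A\res\lambda}$ and let $n\geq 1$. We need only consider reduced $T$, for which $\Bext^n(G_\lambda,T)\cong H^n(\A\res\lambda;T)$ by Proposition \ref{prop:translation}. This group is zero if $\lambda<\aleph_n$ by Lemma \ref{lem:ideal}(2), and if $\lambda>\aleph_n$ by Lemma \ref{lem:cohen}. If $\lambda=\aleph_n$, it is nonzero for $T=U^{(\omega_n)}$ by Theorem \ref{thm:nontrivial}.

Suppose that $G_\lambda$ were a $B_2$-group. Pass to a further extension by the countably closed collapse of $\lambda$ to $\omega_1$. There the same chain of subgroups shows $G_\lambda$ to be a $B_2$-group, and hence a $B_1$-group. But $G_\lambda$ is still the group attached to $\A\res\lambda$, which is now an independent family of size $\aleph_1$. By Proposition \ref{prop:translation} and Theorem \ref{thm:nontrivial}, applied in that extension, $\Bext^1(G_\lambda,U^{(\omega_1)})\neq 0$. This is a contradiction.
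\end{proof}

Since $\Bext^n(-,T)$ turns direct sums into products, it follows that when $\kappa\geq\aleph_\omega$, every set of positive integers is the exact set of degrees in which some $\Bext^n(G,-)$ is nonzero on torsion groups.

\section{Theorem C}
\label{sect:thmC}

Item (2) of Theorem C is immediate from Proposition \ref{prop:translation} and Theorem \ref{thm:nontrivial}(2). For item (1) we force with finite pieces of a trivialization, in the manner of Shelah's treatment of Whitehead groups \cite{She74}.

\begin{lemma}
\label{lem:MA}
Assume Martin's Axiom. Let $D$ be a system of countable groups on a set $J$ with $|J|<\cont$, and suppose that $H^j(u)=0$ for all finite $u\subseteq J$ and all $j\geq 1$. Then $H^m(J)=0$ for all $m\geq 3$.
\end{lemma}

\begin{proof}
Given an $m$-cocycle $c$, let $\mathbb{P}$ consist of the pairs $(u,b)$ with $u\subseteq J$ finite and $b$ a trivialization of $c\res u$, ordered by extension. By Lemma \ref{lem:extension}(1), for each $i\in J$ the conditions with $i\in u$ are dense. A filter meeting these $|J|$ dense sets yields a trivialization of $c$, so we need only verify that $\mathbb{P}$ is c.c.c.

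A finite set carries only countably many cochains. By the $\Delta$-system lemma, any uncountable set of conditions therefore contains distinct $(u,b)$ and $(v,b')$ such that $b$ and $b'$ agree on $r=u\cap v$. Extend $b$ to a trivialization $b''$ on $u\cup v$. Then $b''\res v-b'=de$ for some $(m-2)$-cochain $e$ on $v$. Since $de$ vanishes on $r$, the restriction $e\res r$ is a cocycle, and since $m-2\geq 1$, it equals $df$ for some $f$. Subtracting $d\tilde f$ from $e$, we may assume that $e\res r=0$. The extension $\tilde e$ of $e$ by zeros to $u\cup v$ then vanishes on $u$. Hence $(u\cup v,\,b''-d\tilde e)$ extends both conditions.
\end{proof}

The groups $\Hom(R,T)$ may be uncountable even when $T$ is countable, so one more step is needed.

\begin{lemma}
\label{lem:MAthin}
Assume Martin's Axiom, let $T$ be countable, and let $F$ be thin. Then $\Ext^m(F,\wh T)=0$ for all $m\geq 4$. If $F$ has fewer than $\cont$ generators, this holds also for $m=3$.
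\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:thin}, and suppose first that $|J|<\cont$. For nonempty $\sigma$, let $N_\sigma\leq D_\sigma$ consist of the homomorphisms which vanish on $R_\sigma\cap\Z$, and let $N_\varnothing=0$. Then $N$ is a subsystem of $D$. Each $D_\sigma/N_\sigma$ with $\sigma\neq\varnothing$ embeds in $\Hom(R_\sigma\cap\Z,T)$, and so is countable.

Let $Q^p_\sigma$ be the $p$-component of $(R_\sigma+\Z)/\Z$. Then $N$ is the product over all primes $p$ of the systems $N^p_\sigma=\Hom(Q^p_\sigma,T)$. The subgroups of $\Z(p^\infty)$ form a chain of ordertype $\omega+1$, and localization at $p$ shows that $Q^p_\sigma$ is the least of the groups $Q^p_{\{i\}}$ with $i\in\sigma$. So if there is a largest among the groups $Q^p_{\{i\}}$ $(i\in u)$, then $H^j(u;N^p)=0$ for all $j\geq 1$, by Lemma \ref{lem:cone}. Every nonempty finite $u$ has this property, and $J$, if nonempty, is the union of an increasing $\omega$-sequence of sets which have it. By Lemma \ref{lem:extension}(2), $H^j(J;N^p)=0$ for $j\geq 2$. Taking products,
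$$H^j(u;N)=0\quad(u\text{ finite},\ j\geq 1)\qquad\text{and}\qquad H^j(J;N)=0\quad(j\geq 2).$$
The first of these facts, together with Lemma \ref{lem:thin}(2), shows that $D/N$ satisfies the hypotheses of Lemma \ref{lem:MA}. For $m\geq 3$, both ends of the exact sequence
$$H^m(J;N)\to H^m(J;D)\to H^m(J;D/N)$$
therefore vanish, and so does $\Ext^m(F,\wh T)$.

If $|J|=\cont$, then $J$ is the union of a continuous chain of smaller sets, and the result for $m\geq 4$ follows by Lemma \ref{lem:extension}(2).
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Apply Fact \ref{fact:eklof} and Lemma \ref{lem:MAthin} to the filtration of $\wh G$ given by Lemma \ref{lem:filtration} if $n\geq 4$, and to the one given by Proposition \ref{prop:narrow} if $n=3$.
\end{proof}

\section{Conclusion}
\label{sect:conclusion}

If $0^\#$ does not exist, or if $\cont>\aleph_\omega$, then Theorem A determines all the degrees in which $\Bext^n(G,T)$ vanishes identically. Otherwise it leaves undecided a single degree, and that only for groups of rank above $\aleph_\omega$. Under $\mathsf{CH}$ this is degree two, where \cite{FM93} and \cite{MS94} show that the ambiguity is real. We do not know whether it persists.

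\begin{question}
Let $n\geq 3$. Is it consistent, relative to large cardinals, that $\cont=\aleph_{n-1}$ and $\Bext^n(G,T)\neq 0$ for some $G$ and $T$?
\end{question}

The proof of Theorem B, unlike that of Theorem A, uses more about its independent family than its size. It is natural to ask whether this is necessary.

\begin{question}
Does $\cont>\aleph_\omega$ imply that some torsion-free group $G$ with $\Bext^n(G,T)=0$ for all $n\geq 1$ and all $T$ fails to be a $B_2$-group?
\end{question}

\end{document}
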